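\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Cn}{\mathbf{C}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Prescribed mean curvature problems in half-spaces]{The Berestycki--Caffarelli--Nirenberg problem for the mean curvature operator in half-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every bounded positive solution of $-\dv\big(\nabla u/\sqrt{1+|\nabla u|^2}\big)=f(u)$ in $\R^N_+$ with zero boundary values is one-dimensional, and we list all such solutions. The dimension and the locally Lipschitz function $f$ are arbitrary, and no bound on the gradient is assumed. We also show that positive solutions which are bounded on strips are strictly monotone.
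\end{abstract}

\maketitle

\section{Introduction}

We study the prescribed mean curvature problem
\begin{equation}\label{main}
\begin{cases}
-\M u=f(u) & \text{in } \R^N_+,\\
u>0 & \text{in } \R^N_+,\\
u=0 & \text{on } \partial\R^N_+,
\end{cases}
\qquad \M u:=\dv\frac{\nabla u}{\sqrt{1+|\nabla u|^2}},
\end{equation}
where $N\ge2$, $\R^N_+:=\{x=(x',y)\in\R^{N-1}\times\R\mid y>0\}$, and $f:[0,+\infty)\to\R$ is locally Lipschitz continuous. Solutions are understood to lie in $C^2(\R^N_+)\cap C(\overline{\R^N_+})$. When $f$ is affine, \eqref{main} describes a capillary surface pinned along a straight edge.

For the Laplacian, monotonicity in $y$ was proved by Dancer \cite{Dancer} and by Berestycki, Caffarelli and Nirenberg \cite{BCN96,BCN97} under conditions that include $f(0)\ge0$. It was conjectured in \cite{BCN97} that every bounded positive solution is one-dimensional (1D) and satisfies $f(\sup u)=0$. Results in low dimensions were obtained in \cite{BCN97,FV,DF}. The conjecture has just been proved by Qian, Wang and Wei \cite{QWW} and, independently, by Huang, Zhou and Zou \cite{HZZ}. These two papers also establish monotonicity when $f(0)<0$.

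Much less is known for $\M$. The case $f\equiv0$ is covered by the Bernstein theorem of Edelen and Wang \cite{EW}. The geometric method of Farina, Sciunzi and Valdinoci \cite{FSV} applies to $\M$ with general $f$, but it concerns entire solutions with bounded gradient in dimensions two and three. We know of no symmetry theorem for \eqref{main} with general $f$ in higher dimensions, even under a gradient bound.

The semilinear proofs rely on the compactness of the translates of $u$ and on a Harnack inequality with a uniform constant. For the $p$-Laplacian, interior estimates bound the gradient away from the boundary, so that a possible blow-up can be confined to a thin strip and handled separately, see Le \cite{Le}. We also treat a thin strip separately, but for $\M$ the interior is the harder part. The interior gradient estimate \cite{Korevaar} requires $f$ to be nonincreasing, and it is false for general $f$ (see Remark \ref{rem:ex}). Thus limits of translates of the graph of $u$ could have vertical parts and, when $N\ge8$, singular points.

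We write $\Sigma_\lambda:=\{(x',y)\mid 0<y<\lambda\}$. We begin with monotonicity.

\begin{theorem}\label{th:mono}
Let $u$ be a solution to \eqref{main} such that
\begin{equation}\label{strips}
u\in L^\infty(\Sigma_\lambda)\quad\text{for all }\lambda>0.
\end{equation}
Then $\partial_yu>0$ in $\R^N_+$.
\end{theorem}

Our main result settles the Berestycki--Caffarelli--Nirenberg problem for $\M$. Set $F(t):=\int_0^tf$.

\begin{theorem}\label{th:sym}
Every bounded solution to \eqref{main} depends only on $y$. A solution with $\sup u=M\in(0,+\infty)$ exists if and only if
\begin{itemize}
\item[(i)] $f(M)=0$,
\item[(ii)] $0<F(M)-F(t)<1$ for all $t\in(0,M)$,
\item[(iii)] $F(M)>0$ or $f(0)<0$.
\end{itemize}
This solution is unique, and it is given by
\begin{equation}\label{profile}
y=\int_0^{u(x',y)}\frac{a(t)\,dt}{\sqrt{1-a(t)^2}},\qquad a(t):=1-F(M)+F(t).
\end{equation}
\end{theorem}

\begin{remark}\label{rem:ex}
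The upper bound in (ii) has no semilinear counterpart. For $f(u)=\mu u(1-u^2)$, a bounded solution exists exactly when $0<\mu\le4$. For $\mu=4$ it behaves like $(3y/2)^{1/3}$ near the boundary, so its gradient is unbounded. As $\mu\uparrow4$, the odd extensions of the solutions are entire solutions bounded by $1$ whose slopes at the origin tend to infinity. Theorem \ref{th:sym} also shows that there is no bounded solution for $f(u)=u^q$ with $q\ge1$, or for $f(u)=\kappa u+c$ with $\kappa>0$.
\end{remark}

We regard the graph of $u$ as an almost minimal boundary and apply the moving plane method to limits of its translates. As in the work of Haslhofer, Hershkovits and White \cite{HHW}, smoothness is obtained in the course of the argument. When $f(0)<0$, one further configuration has to be excluded, and for this we adapt the growth comparison of \cite{QWW}. The central step towards symmetry is the estimate $|\nabla u|\le Cy\,\partial_yu$ for large $y$. It is an infinitesimal counterpart of the height-dependent sliding in \cite{QWW}, and we prove it by a maximum principle on the graph, in the manner of \cite{Korevaar}, without a curvature bound.

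Section \ref{sec:prelim} recalls the regularity theory that we need and describes the limits of translates near the boundary. Theorem \ref{th:mono} is proved in Section \ref{sec:mono} and Theorem \ref{th:sym} in Section \ref{sec:sym}.

\section{Preliminaries}\label{sec:prelim}

From now on $u$ is a solution to \eqref{main} satisfying \eqref{strips}. Points of $\R^{N+1}$ are written $X=(x',y,t)$, and $\langle x'\rangle:=\sqrt{1+|x'|^2}$. The letters $c,C$ denote positive constants which may change from line to line, and $K$ is a Lipschitz constant of $f$ on the bounded range under consideration.

By elliptic regularity, $u\in C^{2,\alpha}_{\rm loc}\cap W^{3,q}_{\rm loc}$ for $\alpha<1$ and $q<\infty$. Let $S$ be the graph of $u$ and $A$ its second fundamental form. Put
\[
W:=\sqrt{1+|\nabla u|^2},\qquad \nu=(\nu_1,\dots,\nu_{N-1},\nu_y,\nu_t):=\frac{(\nabla u,-1)}{W}.
\]
On $S$ we have the standard identities
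\begin{equation}\label{jacobi}
\Delta_SX=f(u)\nu,\qquad \Delta_S\nu_i+\Big(|A|^2+\frac{f'(u)}{W}\Big)\nu_i=0\quad(i=1,\dots,N-1,y),
\end{equation}
where $f'(u)$ is measurable and $|f'(u)|\le K$. In particular,
\begin{equation}\label{super}
\Delta_S\nu_y\le K\nu_y\quad\text{wherever }\nu_y\ge0.
\end{equation}

If two $C^2$ hypersurfaces with mean curvature $f(t)$ and the same orientation are graphs over one plane, their difference solves a linear elliptic equation with locally bounded coefficients. For such equations we freely use the strong maximum principle, Hopf's lemma, and Harnack's inequality, including its version up to a flat boundary on which the solution vanishes \cite{BCN96}.

\subsection{Almost minimal boundaries}

A set $E$ of locally finite perimeter is a \emph{$\Lambda$-minimizer} in an open set $U\subset\R^{N+1}$ if
\[
P(E;B)\le P(G;B)+\Lambda|E\triangle G|
\]
for all balls $B\Subset U$ and all $G$ with $E\triangle G\Subset B$. We use the open representative of $E$ for which $\partial E$ is the support of the perimeter measure, and $\nu$ denotes the inner normal. A point of $\partial E$ is \emph{regular} if $\partial E$ is a $C^{1,\alpha}$ hypersurface near it. The set of regular points is denoted by $\reg E$.

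\begin{theorem}[{\cite[Chapters 21, 26, 28]{Maggi}}]\label{th:gmt}
\leavevmode
\begin{itemize}
\item[(i)] Every sequence of $\Lambda$-minimizers in $U$ has a subsequence converging in $L^1_{\rm loc}$ to a $\Lambda$-minimizer. The perimeter measures converge, and the boundaries converge locally in the Hausdorff sense. Near a regular point of the limit, the boundaries converge as $C^{1,\alpha}$ graphs.
\item[(ii)] At each boundary point, blow-ups subconverge to perimeter minimizing cones, called tangent cones. The point is regular if some tangent cone is a half-space, or if the density is at most $1+\varepsilon_0$, where $\varepsilon_0=\varepsilon_0(N)>0$.
\end{itemize}
\end{theorem}

\begin{theorem}[\cite{BG,Giusti}]\label{th:cones}
Let $\Cn\subset\R^{N+1}$ be a perimeter minimizing cone with $0\in\partial\Cn$.
\begin{itemize}
\item[(i)] The singular set has dimension at most $N-7$, and $\reg\Cn$ is connected.
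\item[(ii)] If $\partial\Cn$ lies in a closed half-space, then $\Cn$ is a half-space.
\item[(iii)] If $\nu\cdot e\ge0$ on $\reg\Cn$ for a unit vector $e$, then either $\Cn$ is a half-space, or $\nu\cdot e\equiv0$ and $\Cn$ is invariant under translations along $e$.
\end{itemize}
\end{theorem}

To see (iii), note that $\nu\cdot e$ is bounded and superharmonic on the link of $\reg\Cn$, whose singular set has zero capacity. So it is constant, and $|A|^2\,\nu\cdot e=0$.

The next statement is the special case for minimizing cones of the Hopf lemma for varifolds.

\begin{theorem}[\cite{HHW}]\label{th:hhw}
Let $\Cn_1,\Cn_2$ be perimeter minimizing cones with vertex $0\in\partial\Cn_1\cap\partial\Cn_2$, and let $H$ be an open half-space with $0\in\partial H$. If $\partial\Cn_i\ne\partial H$ for $i=1,2$ and $\reg\Cn_1\cap\reg\Cn_2\cap H=\emptyset$, then $\Cn_1$ and $\Cn_2$ are half-spaces.
\end{theorem}

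\subsection{Limits of translates}

Extend $u$ to $\R^N$ as an odd function of $y$, and let $E:=\{t<u(x)\}$. Testing \eqref{main} with $(u-\varepsilon)^+$ times a cutoff function shows that $u\in W^{1,1}_{\rm loc}(\R^N)$. The unit field $(\nabla u,-1)/W$ is defined for $y\ne0$, and its $y$-component is even. Hence its distributional divergence has no singular part on $\{y=0\}$ and equals $-\operatorname{sign}(y)f(|u|)$. Using mollifications of this field as calibrations, we see that $E$ is a $\Lambda$-minimizer in each slab $\{|y|<\lambda\}$, with $\Lambda=\sup_{\Sigma_\lambda}|f(u)|$.

Given $x_k'\in\R^{N-1}$, let $u_k(x',y):=u(x'+x_k',y)$, and let $E_k$, $S_k$ be the corresponding translates of $E$, $S$. Along a subsequence, $E_k\to E_\infty$ as in Theorem \ref{th:gmt}. We call $E_\infty$ a \emph{limit}, and we call it \emph{degenerate} if $E_\infty=\{t<0\}$. Set
\[
Q:=\{y\ge0,\ t\ge0\},\qquad \Gamma:=\{y=t=0\},\qquad S_\infty:=\partial E_\infty\cap Q.
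\]
Then $\Gamma\subset\partial E_\infty\subset Q\cup(-Q)$. Near a regular point of $S_\infty\setminus\Gamma$, Schauder estimates give $C^2$ convergence, so $S_\infty$ has mean curvature $f(t)$ there.

Downward translations map $E_\infty$ into itself. Together with \eqref{strips}, this shows that the projection of $S_\infty$ onto $\overline{\R^N_+}$ is proper and that its fibers are nonempty intervals. Consequently,
\begin{equation}\label{conn}
S_\infty\cap\{y\in I\}\ \text{ is connected for every interval } I\subset[0,+\infty).
\end{equation}

\begin{lemma}\label{lem:bdry}
All points of $S_\infty\cap\{yt=0\}$ are regular. Moreover:
\begin{itemize}
\item[(i)] If $E_\infty$ is degenerate, then $f(0)=0$, and a subsequence of $u_k/u_k(0,1)$ converges in $C^1_{\rm loc}(\overline{\R^N_+})$ to a function $v$ with $v>0$ in $\R^N_+$ and $\partial_yv>0$ on $\partial\R^N_+$.
\item[(ii)] If $E_\infty$ is not degenerate, then for every $R$ there are $c,y_1>0$ such that, for large $k$,
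\[
\nu_y\ge cy\quad\text{on } S_k\cap\{|x'|\le R,\ y\le y_1\}.
\]
If in addition $f(0)\ge0$, then $\nu_y>0$ on $\Gamma\subset S_\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Near a point of $S_\infty\cap\{yt=0\}$ outside $\Gamma$, the boundary lies on one side of a hyperplane, so Theorem \ref{th:cones}(ii) applies. At a point of $\Gamma$, a tangent cone has $\nu_t\le0$. By Theorem \ref{th:cones}(iii), it is a half-space or it is vertically invariant. In the second case its boundary, being contained in $Q\cup(-Q)$, is $\{y=0\}$. This proves the first claim.

(i) Here $u_k\to0$ in $C^{1,\alpha}_{\rm loc}(\R^N)$, so $f(0)=0$. Thus $u_k$ solves a linear equation whose principal part tends to $\Delta$ and whose potential $f(u_k)/u_k$ is locally bounded. The claim follows from Harnack's inequality up to the boundary, elliptic estimates and Hopf's lemma.

(ii) By compactness, it suffices to prove the bound near each $X_0\in S_\infty\cap\{y=0\}$. If $X_0\notin\Gamma$, then $\nu_y(X_0)=1$. If $X_0\in\Gamma$, then $\nu(X_0)=(0,\sin\psi,-\cos\psi)$ with $0\le\psi\le\pi/2$. By $C^1$ convergence, only the case $\psi=0$ needs attention. In that case boundary Schauder estimates show that, near the projection of $X_0$, the functions $u_k$ converge in $C^2$ up to $\{y=0\}$ to a solution $u_\infty\ge0$, whose gradient vanishes at that projection.

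If $f(0)<0$, then $\partial_{yy}u_\infty=-f(0)>0$ at this point. Since $\partial_yu_k\ge0$ on $\{y=0\}$, the bound follows. If $f(0)\ge0$, Hopf's lemma forces $u_\infty\equiv0$ nearby, so $f(0)=0$. By the strong maximum principle, $S_\infty\cap\{t=0,\ y>0\}$ is then open and closed in $S_\infty\cap\{y>0\}$. By \eqref{conn} the limit is degenerate, which we have excluded.
\end{proof}

\section{Monotonicity of solutions}\label{sec:mono}

Let $u_\lambda(x',y):=u(x',2\lambda-y)$. In the four lemmas of this section we fix $\lambda>0$ and assume that
\begin{equation}\label{H}
u\le u_\mu\ \text{ in }\Sigma_\mu\quad\text{for all }0<\mu\le\lambda.
\end{equation}
Then $\partial_yu\ge0$ in $\Sigma_\lambda$. Also $u<u_\lambda$ in $\Sigma_\lambda$, by the strong maximum principle. For a limit $E_\infty$, let $E^*$ be its reflection in $T_\lambda:=\{y=\lambda\}$. We have $E_\infty\subset E^*$ in $\{0<y<\lambda\}$. We define the \emph{contact set}
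\[
\mathcal Z:=S_\infty\cap\partial E^*\cap\{y<\lambda\}.
\]

\subsection{Regularity up to the moving plane}

\begin{lemma}\label{lem:reg}
If $E_\infty$ is not degenerate, then every $X_0\in S_\infty\cap\{0<y<\lambda\}$ is regular, and $\nu_y(X_0)>0$.
\end{lemma}

\begin{proof}
Let $\rho:=\lambda-y-\delta\langle x'\rangle$, with $\delta\in(0,1/4)$ so small that $\rho(X_0)>0$. By Lemma \ref{lem:bdry}, there are $c>0$ and $y_1\in(0,y(X_0))$ such that $\nu_y\ge c$ on $S_k\cap\{y=y_1,\ \rho\ge0\}$ for large $k$.

Put $\varphi:=\varepsilon(e^{m\rho}-1)$. At points of $S_k\cap\{y<\lambda\}$ where $\nu_y\le1/2$, we have $|\nabla_{S_k}\rho|\ge1/2$ and $|\Delta_{S_k}\rho|\le C$. At such points
\[
\Delta_{S_k}\varphi-K\varphi\ge\varepsilon e^{m\rho}\big(m^2/4-Cm-K\big)>0
\]
for a large $m$ independent of $k$. Choose $\varepsilon>0$ so that $\varphi\le\min\{c,1/2\}$ for $y\ge0$. By \eqref{super} and the maximum principle on $\{\varphi>\nu_y\}$, we obtain $\nu_y\ge\varphi$ on the compact set $S_k\cap\{y\ge y_1,\ \rho\ge0\}$.

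Hence $\nu_y\ge\varphi(X_0)>0$ on the regular part of any tangent cone at $X_0$. By Theorem \ref{th:cones}(iii), this cone is a half-space.
\end{proof}

Next we prove a Hopf lemma at points not known to be regular. The Jacobi field argument follows the pattern of \cite{Simon,HHW}.

\begin{lemma}\label{lem:hopf}
If $\mathcal Z=\emptyset$, then every $X_0\in S_\infty\cap T_\lambda$ is regular, and $\nu_y(X_0)>0$.
\end{lemma}

\begin{proof}
Suppose first that $X_0$ is regular. The inclusion $E_\infty\subset E^*$ gives $\nu_y(X_0)\ge0$. If $\nu_y(X_0)=0$, the two boundaries are tangent at $X_0$ and strictly ordered in $\{y<\lambda\}$, which contradicts Hopf's lemma.

It remains to rule out a singular $X_0$. Move $X_0$ to the origin, let $H$ be the half-space corresponding to $\{y<\lambda\}$, and let $\ell$ be the signed distance to $\partial H$, positive in $H$.

\emph{Step 1: every tangent cone $\Cn$ equals its reflection $\Cn^*$.} The cone is singular, so $\reg\Cn$ and $\reg\Cn^*$ meet in $H$ by Theorem \ref{th:hhw}. Since $\Cn\cap H\subset\Cn^*$, they coincide near a meeting point. Analyticity and Theorem \ref{th:cones}(i) give $\Cn=\Cn^*$.

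In particular, $\reg\Cn$ meets $\partial H$ orthogonally. Folding paths across $\partial H$, we see that $\Omega:=\reg\Cn\cap H$ is connected. Moreover, $A\not\equiv0$ on $\Omega$.

\emph{Step 2: a Jacobi field.} Let $\omega_N$ be the volume of the unit ball of $\R^N$. For a set $G$ and $\eta>0$, define
\[
\mathcal R(G):=\big\{Z\in\partial G\ \big|\ |Z|\le1,\ \ell(Z)\ge\eta,\ P(G;B_\eta(Z))\le(1+\varepsilon_0)\omega_N\eta^N\big\}.
\]
Every tangent cone has a regular point in $H\cap B_1$, near which the blow-ups converge in $C^1$. Arguing by contradiction, we can therefore fix $\eta$ such that $\mathcal R(E_\infty/r)$ contains a point $Z_r$ for all small $r$. Set
\[
d(r):=\dist\big(Z_r,\partial(E^*/r)\big).
\]
Then $d(r)>0$ because $\mathcal Z=\emptyset$, and $d(r)\to0$ as $r\to0$ by Step 1. Choose $r_j\to0$ such that $d(r)\le2d(r_j)$ for $r\le r_j$ and $E_\infty/r_j\to\Cn$. By the monotonicity formula and Theorem \ref{th:gmt}(ii), $\mathcal R(\Cn)$ is a compact subset of $\Omega$.

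Over compact subsets of $\Omega$, the boundaries of $E_\infty/r_j$ and $E^*/r_j$ are disjoint normal graphs tending to zero in $C^2$. Their difference solves a linear equation whose coefficients tend to those of $\Delta+|A|^2$, since the contribution of $f$ vanishes under the scaling. Dividing by $d(r_j)$ and using Harnack's inequality, we obtain in the limit a function $\phi>0$ with $\Delta\phi+|A|^2\phi=0$ on $\Omega$. For each $\tau\in(0,1)$, a subsequence of $Z_{\tau r_j}$ converges to a point $Z^\tau\in\mathcal R(\Cn)$, and the choice of $r_j$ gives
\begin{equation}\label{upper}
\phi(\tau Z^\tau)\le2\tau.
\end{equation}

\emph{Step 3: growth of $\phi$.} On the link $\Omega\cap\partial B_1$ we have $-\Delta\ell=(N-1)\ell$. The function $\ell$ vanishes on $\partial H$, the singular set has zero capacity, and $A\not\equiv0$. Hence the link contains a smooth relatively compact domain $\omega$ on which the first Dirichlet eigenvalue $\mu$ of $-\Delta-|A|^2$ is less than $N-1$. Let $\chi>0$ be the eigenfunction, and fix $\beta\in(0,1)$ with $\mu\le\beta(\beta+N-2)$.

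By Green's formula, $I(r):=\int_\omega\phi(r\,\cdot)\chi$ satisfies $r^2I''+(N-1)rI'\le\mu I$. Thus $J:=r^{-\beta}I$ satisfies
\[
(r^{N-1+2\beta}J')'\le0.
\]
If $J'$ were positive somewhere, $J$ would tend to $-\infty$ as $r\to0$. So $J$ is nonincreasing and $I(\tau)\ge\tau^\beta I(1)$. By Harnack's inequality and scaling, $\phi(\tau Z)\ge c\tau^\beta$ for all $Z\in\mathcal R(\Cn)$. This contradicts \eqref{upper} for small $\tau$.
\end{proof}

\subsection{The contact set}

\begin{lemma}\label{lem:alt}
Suppose that $E_\infty$ is not degenerate and $\mathcal Z\ne\emptyset$. Then $f(0)<0$, and $S_\infty\cap\{y<2\lambda\}$ is a smooth cylinder $S_0=\R^{N-1}\times\gamma$ which is symmetric about $T_\lambda$. The curve $\gamma$ is given in arclength by
\begin{equation}\label{curve}
y'=\cos\psi,\quad t'=\sin\psi,\quad \psi'=-f(t),\qquad y(0)=t(0)=\psi(0)=0.
\end{equation}
\end{lemma}

\begin{proof}
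The set $\mathcal Z$ is closed in $S_\infty\cap\{y<\lambda\}$, which consists of regular points by Lemmas \ref{lem:bdry} and \ref{lem:reg}. We show that it is open.

Let $X_0\in\mathcal Z\setminus\Gamma$. Then $E_\infty\subset E^*$ in a full neighborhood of $X_0$. This holds also if $y(X_0)=0$, because $E_\infty$ does not meet $\{y\le0,\ t>0\}$. So the tangent cones of $E^*$ at $X_0$ contain a half-space, and $X_0\in\reg E^*$. By the strong maximum principle, the two boundaries agree near $X_0$.

Let $X_0\in\mathcal Z\cap\Gamma$. Its reflection lies in $S_\infty\cap\{t=0\}$. Thus near $X_0$ the set $\partial E^*$ is a $C^2$ graph with a horizontal tangent plane at $X_0$. The surface $S_\infty$ lies between this graph and $\{t=0\}$, so it has the same tangent plane. By Hopf's lemma, the two surfaces agree near $X_0$ in $\{y\ge0\}$.

By \eqref{conn}, $\mathcal Z=S_\infty\cap\{y<\lambda\}$ and $E_\infty$ is symmetric in $\{0<y<2\lambda\}$. In particular, the tangent plane is horizontal along $\Gamma$, and Lemma \ref{lem:bdry}(ii) gives $f(0)<0$. The solutions $\nu_1,\dots,\nu_{N-1}$ of \eqref{jacobi} have zero Cauchy data on $\Gamma$. By unique continuation they vanish on $S_\infty\cap\{y<\lambda\}$. So $E_\infty$ is a cylinder over a planar set in $\{0<y<2\lambda\}$, and it is therefore regular on $T_\lambda$ too. The equation now reduces to \eqref{curve}.
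\end{proof}

The next proof adapts the argument of \cite[Section 3]{QWW} to normal graphs over $S_0$, which may have vertical tangents.

\begin{lemma}\label{lem:empty}
If $E_\infty$ is not degenerate, then $\mathcal Z=\emptyset$.
\end{lemma}

\begin{proof}
Suppose not. Then $f(0)<0$, so no limit is degenerate. The cylinder $S_0$ of Lemma \ref{lem:alt} is determined by \eqref{curve} and does not depend on the limit. Let $\sigma\in[0,2L)$ be the arclength on $\gamma$, so that $\sigma=L$ corresponds to $y=\lambda$. The function $p:=\sin\psi=\nu_y$ satisfies
\[
p''+qp=0,\qquad p>0\ \text{ in }(0,L),\qquad p(0)=p(L)=0,
\]
where $q:=f(t)^2+f'(t)\cos\psi$ is bounded. Hence $p'(0)>0>p'(L)$. Put $\mathcal L:=\Delta_{x'}+\partial_\sigma^2+q$.

Fix a small $y_*>0$ over which $S_0$ is not vertical, and let $\sigma_*$ be the corresponding parameter. Define the bounded positive functions
\[
D(x'):=(u_\lambda-u)(x',y_*),\qquad
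\mathcal E(x'):=D(x')+\max_{0\le y\le\lambda}\dist\big((x',y,u(x',y)),S_0\big).
\]
By assumption, $\inf D=0$. If $D(x_k')\to0$, then every associated limit has a nonempty contact set. So $S_k\to S_0$ in $C^2_{\rm loc}$ for $0\le y<2\lambda$, and
\begin{equation}\label{DE}
D(x_k')\to0\quad\Longrightarrow\quad\mathcal E(x_k')\to0.
\end{equation}

For such a sequence, write $S_k$ as the graph of a function $z_k(x',\sigma)$ along the upward normal of $S_0$. The normal lines at $\sigma=0$ and $\sigma=L$ are vertical. Therefore
\begin{equation}\label{bc}
z_k(\cdot,0)=0,\qquad \partial_\sigma z_k(\cdot,0)\ge0,\qquad \partial_\sigma z_k(\cdot,L)\ge0.
\end{equation}
The function $\phi_k(x',\sigma):=z_k(x',2L-\sigma)-z_k(x',\sigma)$ is positive for $0<\sigma<L$, and $\phi_k(x',\sigma_*)$ is comparable to $D(x_k'+x')$. Both $z_k$ and $\phi_k$ solve linear equations with bounded coefficients which converge to those of $\mathcal L$ for $0<\sigma<L$. The leading coefficients converge locally uniformly. The zeroth order coefficients converge locally in measure, because $t'>0$ in $(0,L)$.

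\emph{Step 1: for each $\kappa>0$ there is $C_\kappa$ such that, whenever $D(x_k')\to0$,}
\begin{equation}\label{slow}
\limsup_{k\to\infty}\ \sup_{|\xi|\le r}\frac{D(x_k'+\xi)}{D(x_k')}\le C_\kappa e^{\kappa r}\quad\text{for all }r>0.
\end{equation}
A subsequence of $\phi_k/D(x_k')$ converges to some $\phi>0$ with $\mathcal L\phi=0$. Choose an interval $I\Subset(0,L)$ containing $\sigma_*$ on which the first Dirichlet eigenvalue of $-\partial_\sigma^2-q$ is less than $\kappa^2/2$, and let $\chi>0$ be the eigenfunction. Then $e^{-\kappa|x'-\xi|}\chi(\sigma)$ is a subsolution of $\mathcal L$ for $|x'-\xi|\ge2N/\kappa$. It decays at infinity, and the solution $p$ is positive on $\overline I$, so the maximum principle applies. Together with Harnack's inequality, it gives $\phi(0,\sigma_*)\ge c_\kappa e^{-\kappa|\xi|}\phi(\xi,\sigma_*)$. This proves \eqref{slow}.

\emph{Step 2: there are $r,\eta>0$ such that}
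\begin{equation}\label{fast}
\mathcal E(x')<\eta\quad\Longrightarrow\quad\sup_{|\xi|\le r}\mathcal E(x'+\xi)>2\mathcal E(x').
\end{equation}
Otherwise there are $x_k'$ with $e_k:=\mathcal E(x_k')\to0$ and $\mathcal E(x_k'+\xi)\le2e_k$ for $|\xi|\le k$. For $|x'|\le k$ and $\sigma\le L$ we then have $|z_k|\le2e_k$. Harnack's inequality up to $\{\sigma=L\}$ bounds $\phi_k/e_k$, and hence bounds $z_k/e_k$ for $\sigma\le3L/2$. Along a subsequence, $z_k/e_k\to z$ and $\phi_k/e_k\to\phi\ge0$ in $C^1_{\rm loc}$. On $\R^{N-1}\times[0,L]$, the function $z$ is bounded together with its gradient, solves $\mathcal Lz=0$, and satisfies \eqref{bc}.

Let $\varrho\ge0$ be a nonzero Schwartz function on $\R^{N-1}$ whose Fourier transform is supported in the ball of radius $\varepsilon$, and let $Z:=\varrho*z$. By Bernstein's inequality, $\|\Delta_{x'}Z\|_\infty\le C\varepsilon^2\|Z\|_\infty$. Put $b(x'):=\partial_\sigma Z(x',0)/p'(0)\ge0$. Integrating the equation in $\sigma$ gives
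\[
|Z-bp|+|\partial_\sigma Z-bp'|\le C\varepsilon^2\|Z\|_\infty.
\]
Since $\partial_\sigma Z(\cdot,L)\ge0>p'(L)$, we get $b\le C\varepsilon^2\|Z\|_\infty$. So $Z\equiv0$ for small $\varepsilon$. As $\partial_\sigma z(\cdot,0)\ge0$, this forces $\partial_\sigma z(\cdot,0)\equiv0$, and $z\equiv0$ for $\sigma\le L$ by unique continuation. Then $\partial_\sigma\phi(\cdot,L)=-2\partial_\sigma z(\cdot,L)=0$, and $\phi\equiv0$ by Hopf's lemma. Thus $\mathcal E(x_k')/e_k\to0$, which is absurd.

\emph{Step 3.} Choose $\kappa$ with $e^{\kappa r}=2^{1/4}$, and an integer $m$ with $C_\kappa<2^{m/4}$. By \eqref{slow}, after decreasing $\eta$ we have
\[
D(x')<\eta\quad\Longrightarrow\quad\sup_{|\xi|\le mr}D(x'+\xi)\le2^{m/2}D(x').
\]
Start from a point $\xi_0$ where $e:=\mathcal E(\xi_0)$ is small. By \eqref{fast} there are points $\xi_j$ with $|\xi_{j+1}-\xi_j|\le r$ and $\mathcal E(\xi_{j+1})>2\mathcal E(\xi_j)$, up to the first index $n$ with $\mathcal E(\xi_n)\ge\eta$. Then $2^{n-1}e<\eta$. Grouping the steps in blocks of $m$, we find
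\[
D(\xi_n)\le2^{(n+m)/2}e\le C\sqrt e.
\]
Letting $e\to0$ contradicts \eqref{DE}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:mono}]
Let $\lambda\ge0$ be the supremum of the numbers for which \eqref{H} holds, and suppose that $\lambda<+\infty$. Then there are $\lambda_k\to\lambda$, translates $u_k$, and $y_k\in(0,\lambda_k)$ such that
\begin{equation}\label{fail}
u_k(0,y_k)>u_k(0,2\lambda_k-y_k).
\end{equation}
By the mean value theorem,
\begin{equation}\label{fail2}
\partial_yu_k(0,\bar y_k)<0\quad\text{for some }\bar y_k\in(y_k,2\lambda_k-y_k).
\end{equation}
We may assume that $y_k\to y_0$ and $E_k\to E_\infty$. If $\lambda=0$, then \eqref{fail2} contradicts Lemma \ref{lem:bdry}. So $\lambda>0$, and \eqref{H} holds by continuity.

\emph{Case 1: $E_\infty$ is degenerate.} Let $v$ be as in Lemma \ref{lem:bdry}(i). The function $v_\lambda-v$ is nonnegative in $\Sigma_\lambda$ and positive on $\{y=0\}$. As a limit of normalized differences of solutions, it solves an equation $\Delta w+c(x)w=0$ with $c$ bounded. Hence $v_\lambda>v$ for $0\le y<\lambda$, and $\partial_yv>0$ on $\{y=\lambda\}$. This contradicts \eqref{fail} if $y_0<\lambda$, and \eqref{fail2} if $y_0=\lambda$.

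\emph{Case 2: $E_\infty$ is not degenerate.} By Lemma \ref{lem:empty}, $\mathcal Z=\emptyset$. If $y_0<\lambda$, a subsequence of $(0,y_k,u_k(0,y_k))$ converges to a point of $S_\infty$. This point lies in $\overline{E^*}$ by \eqref{H} and outside $E^*$ by \eqref{fail}, so it belongs to $\mathcal Z$, a contradiction. If $y_0=\lambda$, the points of $S_k$ over $(0,\bar y_k)$ subconverge to a point of $S_\infty\cap T_\lambda$. Then \eqref{fail2} contradicts Lemma \ref{lem:hopf} and the $C^1$ convergence.

Thus $\lambda=+\infty$ and $\partial_yu\ge0$. Strict positivity follows from \eqref{super} and the strong maximum principle.
\end{proof}

\section{1D symmetry of solutions}\label{sec:sym}

In this section $M:=\sup u<+\infty$, so $\Lambda$ and $K$ are global constants. The symbols $\nabla_S$ and $\Delta_S$ refer to the graph.

\subsection{The slope of the level sets}

By Theorem \ref{th:mono}, we can define on $S$
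\[
s:=\frac{|\nabla u|}{W},\qquad n:=\frac{(\nabla u,0)}{|\nabla u|},\qquad \theta:=\frac{\partial_yu}{|\nabla u|}=\frac{\nu_y}{s}>0.
\]
All components of $sn$ solve the same linear equation in \eqref{jacobi}. Taking the part orthogonal to $n$ and then its $y$-component, we obtain
\begin{equation}\label{theta}
\Delta_S\theta+2\nabla_S\log s\cdot\nabla_S\theta+|\nabla_Sn|^2\theta=0.
\end{equation}
The coefficients are locally H\"older continuous, so $\theta\in C^2$.

We need two pointwise bounds. For a tangent vector $\tau$ we have $\partial_\tau s=n\cdot\partial_\tau\nu$. The symmetry of $A$ therefore gives $\nabla_Ss\cdot\nabla_Sy=n\cdot\nabla_S\nu_y$, whence
\begin{equation}\label{mixed}
|\nabla_S\log s\cdot\nabla_Sy|\le\theta\,|\nabla_S\log\nu_y|.
\end{equation}
Next, let $\tau_1,\dots,\tau_{N-1}$ be orthonormal vectors orthogonal to $n$ and to the $t$-axis. They are tangent to $S$, and $\tau_i\cdot\partial_\tau\nu=s\,\tau_i\cdot\partial_\tau n$. This controls all entries of $A$ but one, and the last entry is determined by the trace. Hence
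\begin{equation}\label{curv}
|\nabla_Ss|\le|A|\le|f(u)|+Cs|\nabla_Sn|.
\end{equation}

Estimate \eqref{curv} controls $\nabla_S\log s$ when $s$ is not small. When $s$ is small, we would like to apply Harnack's inequality to $\nu_y$, but we have no bound on the curvature. The next lemma provides what is needed at the points where the maximum principle will be applied.

\begin{lemma}\label{lem:dich}
There is a constant $C$ with the following property. Let $X\in S\cap\{y\ge3\}$ lie on the boundary of an open unit ball $\mathcal B\subset\R^{N+1}$, and assume that $\theta\ge\theta(X)$ on $S\cap\mathcal B$. Then
\[
s(X)\ge1/C\qquad\text{or}\qquad|\nabla_S\log\nu_y(X)|\le C.
\]
\end{lemma}

\begin{proof}
Suppose that $X_k$ and $\mathcal B_k$ violate the claim with $C=k$. Translate $X_k$ to the origin, and denote the translated graph by $S_k$. We may assume that the translated subgraphs converge to a $\Lambda$-minimizer $G$ and that $\mathcal B_k\to\mathcal B$.

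If $0\in\reg G$, the surfaces $S_k$ have uniform $C^{2,\alpha}$ bounds near $0$. Harnack's inequality and the gradient estimate for \eqref{jacobi} then bound $|\nabla_{S_k}\log\nu_y(0)|$, a contradiction.

So $G$ has a singular tangent cone $\Cn$ at $0$. By Theorem \ref{th:cones}(iii), $\nu_t=0$ and $s=1$ on $\reg\Cn$. By Theorem \ref{th:cones}(ii), $\reg\Cn$ meets the open half-space obtained by blowing up $\mathcal B$ at $0$. Recall also that $\reg\Cn$ is connected and has full measure in $\partial\Cn$. Given $\varepsilon>0$, Theorem \ref{th:gmt}(i) therefore yields a radius $r<\varepsilon$, a connected open set $\Omega\Subset\reg G\cap B_1$, and a point $Y\in\Omega\cap\mathcal B$ such that
\[
s(Y)>\tfrac12,\qquad \mathcal H^N\big((\partial G\cap\overline B_r)\setminus\Omega\big)<\varepsilon r^N.
\]
For large $k$, the same properties hold for sets $\Omega_k\subset S_k$ and points $Y_k\in\Omega_k\cap\mathcal B_k$ converging to $\Omega$ and $Y$. Write $\theta_k:=\theta(X_k)$. By hypothesis $\nu_y(Y_k)\ge\theta_k/2$, so Harnack's inequality gives
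\[
m_k:=\inf_{\Omega_k}\nu_y\ge c\,\theta_k,
\]
with $c$ independent of $k$.

The function $g:=(1-\nu_y/m_k)^+$ takes values in $[0,1]$ and vanishes on $\Omega_k$. By \eqref{super}, $\Delta_{S_k}g\ge-K$. Hence $g+K|X|^2$ is subharmonic on $S_k\cap B_r$ when $\varepsilon$ is small. The mean value inequality on hypersurfaces of bounded mean curvature \cite{MS} gives
\[
g(0)\le Cr^{-N}\int_{S_k\cap B_r}g+Cr^2\le C\varepsilon,
\]
with $C$ independent of $\varepsilon$ and $k$. Fix $\varepsilon$ so that $C\varepsilon\le1/2$. Then $\nu_y(X_k)\ge c\,\theta_k/2$, that is, $s(X_k)\ge c/2$. This contradicts $s(X_k)<1/k$.
\end{proof}

\begin{proposition}\label{prop:slope}
There is a constant $C$ such that $|\nabla u|\le Cy\,\partial_yu$ for $y\ge3$.
\end{proposition}

\begin{proof}
We first observe that
\begin{equation}\label{start}
\kappa_0:=\inf_{S\cap\{1\le y\le3\}}\theta>0.
\end{equation}
Indeed, translate a minimizing sequence to $x'=0$ and pass to a limit. If the limit is not degenerate, use Lemma \ref{lem:reg} and $\theta\ge\nu_y$. If it is degenerate, use $\partial_yv>0$, which follows from the argument in Case 1 of the proof of Theorem \ref{th:mono}, now valid for every $\lambda$.

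Let $\kappa\in(0,\kappa_0)$ be a small constant, to be fixed below. Given $x_0'\in\R^{N-1}$ and $R\ge12$, set
\[
\delta:=\kappa/R,\qquad \rho:=y+\delta\langle x'-x_0'\rangle.
\]
We claim that
\begin{equation}\label{claim}
\theta\ge\delta(1-\rho/R)^2\quad\text{on the compact set }S\cap\{y\ge1,\ \rho\le R\}.
\end{equation}
If not, there is $\beta\in(0,1)$ such that $\zeta(\rho):=\beta\delta(1-\rho/R)^2$ touches $\theta$ from below on this set, at some point $X$. We have $y(X)>3$ by \eqref{start}, and $\rho(X)<R$ since $\theta>0$.

In $\R^{N+1}$ we have $|D\rho|\ge1$ and $D^2\rho\le\delta I$. So $\{\rho<\rho(X)\}$ contains a unit ball with $X$ on its boundary. As $\zeta$ is decreasing, Lemma \ref{lem:dich} applies at $X$. At this point $\nabla_S\theta=\zeta'\nabla_S\rho$, and $\log\nu_y=\log s+\log\theta$. Using \eqref{curv} in the first alternative of the lemma, we obtain in both alternatives
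\begin{equation}\label{logs}
|\nabla_S\log s|+|\nabla_S\log\nu_y|\le C\Big(1+|\nabla_Sn|+\frac{|\zeta'|}{\zeta}\Big)\quad\text{at }X.
\end{equation}

At $X$ we also have $\nu_y\le\theta\le\delta$. Therefore, by \eqref{jacobi} and \eqref{mixed},
\[
|\nabla_S\rho|^2\ge\tfrac12,\qquad|\Delta_S\rho|\le C\delta,\qquad
|\nabla_S\log s\cdot\nabla_S\rho|\le\delta\big(|\nabla_S\log\nu_y|+|\nabla_S\log s|\big).
\]
Insert these bounds, \eqref{logs} and $\Delta_S\theta\ge\Delta_S(\zeta(\rho))$ into \eqref{theta}. By Young's inequality,
\begin{align*}
0&\ge\tfrac12\zeta''-C\delta|\zeta'|\Big(1+|\nabla_Sn|+\frac{|\zeta'|}{\zeta}\Big)+\zeta|\nabla_Sn|^2\\
&\ge\tfrac12\zeta''-C\delta\Big(|\zeta'|+\frac{(\zeta')^2}{\zeta}\Big)\ge\big(\tfrac12-C\kappa\big)\zeta''.
\end{align*}
The last step uses $|\zeta'|\le R\zeta''$ and $(\zeta')^2=2\zeta\zeta''$. The constant $C$ does not depend on $R$, $\kappa$, $\beta$ or $x_0'$. For small $\kappa$ this is a contradiction, and \eqref{claim} follows.

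Taking $x'=x_0'$ and $R=4y$ in \eqref{claim} gives $\theta\ge\kappa/(16y)$.
\end{proof}

\subsection{Classification of bounded solutions}

\begin{proof}[Proof of Theorem \ref{th:sym}]
By Proposition \ref{prop:slope}, $u$ is nondecreasing along each curve $\tau\mapsto(x'+\tau\xi,\,ye^{C\tau})$, $\tau\ge0$, where $|\xi|=1$ and $y\ge3$. Hence $\lim_{y\to\infty}u(x',y)$ does not depend on $x'$, and it equals $M$. By Dini's theorem, the convergence is locally uniform. Applying Theorem \ref{th:gmt}(i) to translates in $y$, we also get $\nabla u\to0$ as $y\to\infty$, locally uniformly in $x'$. In particular, $f(M)=0$.

We can now write $S$ as a graph $y=h(x',t)$ over $\R^{N-1}\times(0,M)$. With $\M$ acting in the variables $(x',t)$,
\begin{equation}\label{h}
\M h=f(t),\qquad h>0,\qquad \frac{\partial_th}{\sqrt{1+|Dh|^2}}=\frac1W\in(0,1).
\end{equation}
Locally uniformly in $x'$, we have $h\to0$ as $t\to0$, while $h\to+\infty$ and $W\to1$ as $t\to M$.

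\emph{Step 1: the flux.} Let $a$ be as in \eqref{profile}. Integrate \eqref{h} over $\{|x'|<R\}\times(t,t')$ and let $t'\to M$. The flux has modulus less than one, so the average of $1/W$ over $\{|x'|<R\}\times\{t\}$ equals $a(t)+O(1/R)$. Hence $0\le a\le1$ on $[0,M]$. Set
\[
\Phi(t):=\int_0^t\frac{a}{\sqrt{1-a^2}}\in[0,+\infty].
\]
We shall use that $\M g=b'$ whenever $g=g(t)$ and $g'=b/\sqrt{1-b^2}$.

\emph{Step 2: $h\ge\Phi$.} For small $\varepsilon>0$, let $b:=a-\varepsilon(2M-t)$, so that $|b|<1$ on $[0,M]$. Let $g(t):=\int_0^tb/\sqrt{1-b^2}$. Then $\M g=f+\varepsilon$, and so $\M(g-\delta\langle x'\rangle)>f$ for small $\delta>0$.

The function $h-g+\delta\langle x'\rangle$ tends to $+\infty$ as $|x'|\to\infty$ or $t\to M$. It has no interior minimum, and it is positive at $t=0$. So it is positive everywhere. Letting $\delta\to0$ and then $\varepsilon\to0$, we obtain $h\ge\Phi$.

In particular, $\Phi$ is finite on $[0,M)$. If $a(t_0)=1$ and $f(t_0)=0$ for some $t_0\in[0,M)$, then $1-a\le C(t-t_0)^2$, and $\Phi$ is infinite beyond $t_0$. Since $a\le1$ and $a'=f$, we conclude that
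\begin{equation}\label{strict}
a<1\ \text{ in }(0,M),\qquad\text{and}\qquad a(0)<1\ \text{ or }\ f(0)<0.
\end{equation}

\emph{Step 3: $h\le\Phi$.} Fix $x_0'$ and $t_*\in(0,M)$. Now let $b:=a+\varepsilon(2M-t)$, where $\varepsilon>0$ is a small regular value of $(1-a)/(2M-t)$. Let $(t_1,t_2)$ be the component of $\{t\in(0,M)\mid b<1\}$ containing $t_*$. Then $t_2<M$ and $b(t_2)=1$. Since $b'\ne0$ wherever $b=1$, the function
\[
g(t):=\int_{t_1}^t\frac{b}{\sqrt{1-b^2}}
\]
is bounded on $[t_1,t_2]$, and $g'(t)\to+\infty$ as $t\to t_2$. For large $R$, consider
\[
\bar h:=-\sqrt{(R-g(t))^2-|x'-x_0'|^2}\quad\text{on }\{t_1\le t\le t_2,\ |x'-x_0'|\le R-g(t)\}.
\]
Its graph is half of a hypersurface of revolution. In the interior of this region,
\[
\M\bar h=b'+(N-1)\frac{\sqrt{1-b^2}}{R-g}\le f-\varepsilon+\frac{N-1}{R-g}<f.
\]
So the maximum of $h-\bar h$ is not attained in the interior. Nor is it attained at a boundary point with $t>t_1$, because there $h$ is $C^1$ while $-\bar h$ increases inwards with infinite slope. It is therefore attained on $\{t=t_1\}$, which gives
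\begin{equation}\label{up}
h(x_0',t_*)\le g(t_*)+\sup_{x'}h(x',t_1).
\end{equation}

Let $\varepsilon\to0$. If $a(0)<1$, then $t_1=0$ for small $\varepsilon$, and the right side of \eqref{up} tends to $\Phi(t_*)$.

If $a(0)=1$, then $f(0)<0$ and $t_1\to0$. Near zero we have $1-b\ge c(t-t_1)$ for $t>t_1$, so again $g(t_*)\to\Phi(t_*)$. No limit is degenerate in this case. Hence Lemma \ref{lem:bdry}(ii) and monotonicity give $\inf_{x'}u(x',y)>0$ for every $y>0$, and so $\sup_{x'}h(x',t_1)\to0$. In both cases $h(x_0',t_*)\le\Phi(t_*)$.

\emph{Step 4: conclusion.} We have shown that $h=\Phi$, which is \eqref{profile}. Thus $u$ depends only on $y$ and is determined by $M$. By \eqref{h}, $a=1/W>0$ in $(0,M)$. Together with $f(M)=0$ and \eqref{strict}, this gives (i)--(iii).

Conversely, assume (i)--(iii). By (ii) and (iii), $\Phi$ is finite on $[0,M)$, and it is $C^2$ with $\Phi'>0$ in $(0,M)$. By (i), $1-a\le C(M-t)^2$, so $\Phi(t)\to+\infty$ as $t\to M$. Then $u:=\Phi^{-1}(y)$ solves \eqref{main} and has supremum $M$.
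\end{proof}

\end{document}
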